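\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}{Question}
\newtheorem{problem}[question]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cc}{\mathfrak{c}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A dichotomy for group topologies]{A dichotomy for group topologies on automorphism groups of homogeneous structures}
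\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A05, 22F50 (primary), 03C15, 20B27, 54H11 (secondary)}

\begin{document}

\begin{abstract}
We show that any non-trivial group topology on the automorphism group of the random graph is either the topology of pointwise convergence or makes every countable set closed. The same holds for all non-trivial transitive free homogeneous structures, among others. These groups thus have exactly one non-discrete metrizable group topology. They also give Polish counterexamples to Markov's problem on unconditionally closed sets, and in binary languages they have no least Hausdorff group topology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Topologies on automorphism groups}

Let $\M$ be a countable structure with universe $M$ and let $G=\Aut(\M)$. The pointwise stabilizers $G_A$ of the finite sets $A\subseteq M$ are the basic identity neighbourhoods of a Polish group topology $\tau_{st}$, the \emph{standard topology}. One would like to know how far the group structure of $G$ singles out $\tau_{st}$ among all group topologies. No separation axiom is included in the term \emph{group topology}, and we call $\{\emptyset,G\}$ the trivial topology.

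Two lines of work address this. The first studies topologies coarser than $\tau_{st}$. Ben Yaacov and Tsankov \cite{BT} proved that $(G,\tau_{st})$ is totally minimal if $\M$ is stable and $\omega$-categorical. Ghadernezhad and de la Nuez Gonz\'alez \cite{GN} classified the coarser topologies for Fra\"iss\'e limits of free amalgamation classes, for certain simple structures and for certain Urysohn spaces; see \cite{NGMP} for an extension to semigroup topologies. The second line is automatic continuity. If $G$ has ample generics, then every homomorphism from $G$ to a separable group is continuous \cite{KR}. This applies to free amalgamation classes in finite relational languages \cite{SS}.

Together, these results show that the automorphism group of the random graph has only one Polish group topology. They give no information on a topology that is neither separable nor coarser than $\tau_{st}$, even a metrizable one. The general problem is the following (compare \cite[Question 1.2]{NGMP}).

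\begin{problem}\label{problem}
Describe the group topologies on $\Aut(\M)$, without assuming that they are separable or comparable with $\tau_{st}$.
\end{problem}

For the full symmetric group, Gaughan \cite{Gau} showed that every Hausdorff group topology contains $\tau_{st}$. His proof uses permutations of finite support, which the groups considered here do not have. Our results are summarized below in the order in which they are proved.

\subsection*{The dichotomy}

We work with a class of structures that we call \emph{supple} (Definition \ref{def-supple}). By Proposition \ref{examples} it contains the following. In (I) and (II) we assume that $G$ is transitive on $M$ and $G\neq\Sym(M)$.
\begin{enumerate}[(I)]
\item Fra\"iss\'e limits of free amalgamation classes in countable relational languages, such as the random graph, the Henson graphs and digraphs, and the random hypergraphs.
\item Structures without algebraicity in which two non-algebraic $1$-types over finite sets $P$ and $Q$ have a common realization whenever they agree on $P\cap Q$. The random tournament is an example.
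\item The Urysohn spaces with distance set $\{0,1,\dots,\delta\}$, where $\delta\geq 2$.
\end{enumerate}

\begin{thmx}\label{thmA}
Let $\M$ be supple and let $\tau$ be any non-trivial group topology on $G=\Aut(\M)$. Then either $\tau=\tau_{st}$ or every countable subset of $G$ is $\tau$-closed.
\end{thmx}

Recall that a space has \emph{countable tightness} if every point in the closure of a set lies in the closure of a countable subset of it. All first countable spaces, and more generally all sequential spaces, have this property.

\begin{corx}\label{corB}
Let $\M$ be supple, let $G=\Aut(\M)$, and let $\varphi:G\to H$ be a non-trivial homomorphism into a Hausdorff topological group.
\begin{enumerate}
\item The only Hausdorff group topologies of countable tightness on $G$ are $\tau_{st}$ and the discrete topology.
\item If $H$ is metrizable, then $\varphi$ is a topological embedding of $(G,\tau_{st})$ or an isomorphism onto a discrete subgroup of $H$.
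\item For arbitrary $H$, if $\varphi(g_n)\to1$ for a single sequence of elements $g_n\neq 1$, then $\varphi$ is a topological embedding of $(G,\tau_{st})$.
\end{enumerate}
\end{corx}

Theorem \ref{thmA} also contains the simplicity of $G$, proved in case (I) by Macpherson and Tent \cite{MT}, and the total minimality of $(G,\tau_{st})$, proved in \cite{GN} for (I) and (III).

The proof rests on the words $W_g(x)=g_kxg_{k-1}x\cdots xg_1$, where $g=(g_1,\dots,g_k)\in G^k$. We show in Section \ref{sec-words} that there is one length $k$ such that, for \emph{any number} of distinct elements $a_0,\dots,a_n$ and for generic $g$, the tuple $(W_g(a_0),\dots,W_g(a_n))$ is generic in $G^{n+1}$. A fusion argument (Section \ref{sec-criterion}) then produces a single word that fixes $1$ and sends a given countable subset of $G\setminus\{1\}$ into a given nowhere meagre set. That set need not have the Baire property, so we can take it to be the complement of a neighbourhood in an unknown topology.

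The use of Baire category for products of conjugates of one element goes back to Lascar \cite{Las} and to Tent and Ziegler \cite{TZ}. Fusion through sets without the Baire property is familiar from \cite{KR}. The new point is that a bounded number of coefficients controls infinitely many prescribed elements at once.

\subsection*{The Zariski topology and Markov's problem}

The \emph{Zariski topology} $\tau_Z$ of a group $G$ is generated by the sets $\{g\mid w(g)\neq1\}$ with $w\in G*\langle x\rangle$. Its closed sets are called \emph{algebraic}. The \emph{Markov topology} $\tau_M$ is the intersection of all Hausdorff group topologies on $G$, and its closed sets are called \emph{unconditionally closed}. Clearly $\tau_Z\subseteq\tau_M$.

Markov \cite{Mar} asked whether equality always holds and proved that it does for countable groups. It also holds for abelian groups \cite{DS} and for symmetric groups \cite{BGP}. It fails for groups constructed by Hesse \cite{Hes} and, under the continuum hypothesis, for a group of Shelah, as observed by Sipacheva \cite{Sip}. The earlier counterexamples known to us are all specially constructed groups. For the Polish group $\operatorname{Homeo}(2^\omega)$ the question was recently raised by Elliott \cite[\S6]{Ell}. We do not settle that case, but we show that equality fails for some of the best known Polish groups.

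\begin{thmx}\label{thmC}
Let $\M$ be supple and $G=\Aut(\M)$. A countable subset of $G$ is unconditionally closed if and only if it is $\tau_{st}$-closed. Moreover, $G$ has a countable Zariski dense subset that is closed and discrete in every Hausdorff group topology. In particular, $\tau_Z\neq\tau_M$.
\end{thmx}

\subsection*{$a$-minimality}

A group is \emph{$a$-minimal} if $\tau_M$ is a group topology, that is, if it has a least Hausdorff group topology \cite{DM}. Chang and Gartside \cite{CG} showed that $\Aut(\mathbb Q,<)$ is $a$-minimal and that the automorphism group of the countable atomless Boolean algebra is not. In \cite{GN} it is asked for which homogeneous structures $\Aut(\M)$ is $a$-minimal. It is proved there that $\tau_Z$ is not a group topology in case (I) or for the random tournament. By Theorem \ref{thmC}, this does not decide the question for $\tau_M$. The next result does so in binary languages.

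\begin{thmx}\label{thmD}
Let $G=\Aut(\M)$ and assume one of the following:
\begin{enumerate}
\item $\M$ is the generic partial order, or $\M$ is as in \textup{(I)--(III)} and is ultrahomogeneous in a relational language of arity at most $2$;
\item $\M$ is supple and $\mathbb R$ is not a union of fewer than $\cc=2^{\aleph_0}$ meagre sets (as is the case under the continuum hypothesis or Martin's axiom).
\end{enumerate}
Then $G$ has a Hausdorff group topology in which every non-empty open set is $\tau_{st}$-dense. In particular, $G$ is not $a$-minimal.
\end{thmx}

For the random graph we thus obtain $\tau_Z\subsetneq\tau_M\subsetneq\tau_{st}$ in ZFC. We also see that the second alternative of Theorem \ref{thmA} cannot be replaced by discreteness. We do not know whether the set-theoretic assumption in (2) can be removed.

\section{Some classes of homogeneous structures}\label{sec-classes}

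\subsection{Supple structures}

Throughout, $M$ is countably infinite and $G=\Aut(\M)$. Topological notions refer to $\tau_{st}$ unless another topology is named. For points or finite tuples, $u\equiv_Av$ means that $v\in G_Au$. By a \emph{type} over a finite set $A$ we mean an orbit of $G_A$ on $M\setminus A$. This is the meaning of ``non-algebraic $1$-type'' in (II). The structure has \emph{no algebraicity} if all types are infinite.

A \emph{partial automorphism} is the restriction $p$ of an element of $G$ to a finite set, and $[p]$ is the set of its extensions in $G$. The sets $[p]$ form a base of $\tau_{st}$. If $x\notin\dom p$, then the points $y$ for which $p\cup\{(x,y)\}$ is a partial automorphism form a type over $\ran p$.

The next two conditions are variants of the zigzag property and of the strong unboundedness used in \cite{GN}.

\begin{defn}
Let $d\geq1$. We say that $\M$ has \emph{$d$-zigzags} if the following holds. Let $C,Q_0,\dots,Q_d$ be finite sets with $Q_{j-1}\cap Q_j=C$ for $1\leq j\leq d$. Let $u\notin Q_0$ and $v\notin Q_d$ be points with $u\equiv_Cv$. Then there are points $u=z_0,z_1,\dots,z_{d+1}=v$ such that
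\[
z_j\equiv_{Q_j}z_{j+1}\quad(0\leq j\leq d),\qquad z_j\notin Q_{j-1}\cup Q_j\quad(1\leq j\leq d).
\]
\end{defn}

\begin{defn}\label{def-supple}
We say that $\M$ is \emph{mobile} if for every finite $F\subseteq G\setminus\{1\}$, every type contains infinitely many points that are moved by all elements of $F$. We say that $\M$ is \emph{supple} if $G$ is transitive, $\M$ is mobile, and $\M$ has $d$-zigzags for some $d$.
\end{defn}

Taking $F=\emptyset$ shows that a mobile structure has no algebraicity. Mobility can be checked one element at a time, by successively refining the type.

\begin{obs}\label{one-at-a-time}
Suppose that $\M$ has no algebraicity and that for every $g\neq1$, every type contains a type (over a larger set) all of whose points are moved by $g$. Then $\M$ is mobile.
\end{obs}

\subsection{Examples}

\begin{prop}\label{examples}
The structures in \textup{(I), (II)} and \textup{(III)} are supple.
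\end{prop}

\begin{proof}
In all three cases $G$ is transitive and there is no algebraicity. For mobility we use Observation \ref{one-at-a-time}, so fix $g\neq 1$, a finite set $A$ and a point $u\notin A$.

\smallskip
\emph{Case} (I). Call a set with at least two elements \emph{related} if it is the set of entries of a tuple satisfying some basic relation. For $P\subseteq B$, say that $v\notin B$ is \emph{free from $B$ over $P$} if every related subset of $B\cup\{v\}$ containing $v$ lies in $P\cup\{v\}$. By free amalgamation, every type over $P$ contains infinitely many points free from $B$ over $P$.

We have $2$-zigzags. Given the data of the definition, choose $z_1$ in the type of $z_0$ over $Q_0$ and free from $Q_0\cup Q_1$ over $Q_0$. Choose $z_2$ in the type of $z_3$ over $Q_2$ and free from $Q_1\cup Q_2$ over $Q_2$. Both points are free from $Q_1$ over $C$, and $z_1\equiv_Cz_2$. Hence $z_1\equiv_{Q_1}z_2$.

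Since $G$ is transitive and $G\neq\Sym(M)$, related sets exist. Let $m\geq2$ be the least size of one. Then any injection between sets of size less than $m$ is a partial automorphism. Let $S$ be a set of size $m-1$ with $gS\neq S$, and let $B\supseteq S\cup gS$ be finite. There are infinitely many $v$ such that $S\cup\{v\}$ is related and $v$ is free from $B$ over $S$. For these $v$ the set $gS\cup\{v\}$ is not related, so $gv\neq v$. In particular $g$ has infinite support, so we may choose such an $S$ disjoint from $A$, and take $B\supseteq A$. This gives infinitely many points that are moved by $g$ and free from $A$ over $\emptyset$. Fix one of them, $s$, with $gs\notin A$.

Extend $\{s\}$ to a new set $S$ of size $m-1$, choosing each additional point free over $\emptyset$ from $A\cup\{s,gs\}$ and the previous points. Then no related subset of $A\cup S$ meets $S$, and $gs\notin A\cup S$. The free amalgam of $A\cup\{u\}$ with a related set of size $m$ over the point $u$ therefore embeds in $\M$ in such a way that $A$ is fixed and the other $m-1$ points go to $S$. So there is $v\equiv_Au$ with $S\cup\{v\}$ related. We may take $v$ free from $A\cup S\cup gS$ over $A\cup S$, and then $gS\cup\{v\}$ is not related. Thus $g$ moves every point in the type of $v$ over $A\cup S\cup gS$.

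\smallskip
\emph{Case} (II). The hypothesis says exactly that $\M$ has $1$-zigzags. As $G$ is closed and $G\neq\Sym(M)$, there is a least $m\geq2$ such that $G$ has two distinct orbits $t_1,t_2$ on injective $m$-tuples. Let $S$ be an injective $(m-1)$-tuple with $gS\neq S$ as sets. Choose $v_1,v_2$ with $(S,v_1)\in t_1$ and $(gS,v_2)\in t_2$. Since $|S\cap gS|\leq m-2$, we have $v_1\equiv_{S\cap gS}v_2$. Hence some $z$ satisfies $(S,z)\in t_1$ and $(gS,z)\in t_2$, and $g$ moves every point in the type of $z$ over $S\cup gS$. In particular $g$ has infinite support, so we may choose $S$ with $S\cup gS$ disjoint from $A$. The type of $z$ over $S\cup gS$ then meets the type of $u$ over $A$, as required.

\smallskip
\emph{Case} (III). For a finite set $P$ and a point $z\notin P$ put
\[
f_{z,P}(q)=\min\bigl(\{\delta\}\cup\{\dist(z,s)+\dist(s,q)\mid s\in P\}\bigr).
\]
This is the Kat\v etov extension, and for every finite $Q$ there is $z'\equiv_Pz$ with $\dist(z',q)=f_{z,P}(q)\geq1$ for all $q\in Q$.

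We have $2\delta$-zigzags. Given the data of the definition, let $\rho=f_{z_0,C}=f_{z_{2\delta+1},C}$. For $1\leq j\leq\delta$ choose $z_j\equiv_{Q_{j-1}}z_{j-1}$ whose distances to $Q_j$ are given by $f_{z_{j-1},Q_{j-1}}$. We claim that
\[
\min(\rho(q),j)\leq\dist(z_j,q)\leq\rho(q)\qquad(q\in Q_j,\ 0\leq j\leq\delta).
\]
The upper bound is the triangle inequality, with equality on $C$. The lower bound is trivial for $j=0$. For $j\geq 1$ let $q\in Q_j\setminus C$ and $s\in Q_{j-1}$. Then $s\neq q$, so by induction
\[
\dist(z_{j-1},s)+\dist(s,q)\geq\min(\rho(s),j-1)+\dist(s,q)\geq\min(\rho(q),j).
\]
This proves the claim. Hence the distances from $z_\delta$ to $Q_\delta$ are given by $\rho$. The same construction from the other end gives $z_{2\delta},\dots,z_{\delta+1}$, where $z_{\delta+1}$ has the same distances to $Q_\delta$.

For mobility put $A'=A\cup g^{-1}A$. Suppose $gs\neq s$, and choose $s'$ with $\dist(s',b)=\min(\delta,1+\dist(s,b))$ for all $b\in A'\cup\{s,gs\}$. Then $\dist(s',s)=1<\dist(s',gs)$, so $g$ moves $s'$. After $\delta$ such steps we reach a moved point $s$ at distance $\delta$ from all of $A'$. Both $s$ and $gs$ are then at distance $\delta$ from all of $A$. The triangle inequalities allow a point $v\equiv_Au$ with $\dist(v,s)=\delta$ and $\dist(v,gs)=\delta-1$. Every point in the type of $v$ over $A\cup\{s,gs\}$ is moved by $g$.
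\end{proof}

\section{A criterion for a topology to be coarser than a Polish topology}\label{sec-criterion}

A continuous map between Polish spaces is \emph{category preserving} if the image of every non-empty open set is somewhere dense. Equivalently, preimages of nowhere dense sets are nowhere dense. These maps are closed under composition and include the continuous open maps; see \cite[Appendix A]{MeT} for their general theory. A set is \emph{nowhere meagre} if its intersection with each non-empty open set is non-meagre.

We use the Kuratowski--Ulam theorem in the following form \cite[\S8.K]{Kec}: if $X,Y$ are Polish and $N\subseteq X\times Y$ is meagre, then the section $N_x$ is meagre in $Y$ for comeagre many $x\in X$.

\begin{lem}\label{fusion}
Let $Y\neq\emptyset$ and $Z$ be Polish spaces and let $f_n:Y\to Z$, $n\geq1$, be continuous. Assume that $F_n=(f_1,\dots,f_n):Y\to Z^n$ is category preserving for every $n$. If $S\subseteq Z$ is nowhere meagre, then there is $y\in Y$ with $f_n(y)\in S$ for all $n$.
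\end{lem}

\begin{proof}
Fix a complete metric on $Y$ and a countable base $\mathcal B$ of non-empty open sets. For $B\in\mathcal B$ let $I_n(B)$ be the interior of $\overline{F_n(B)}$, which is non-empty. Let $\pi:Z^{n+1}\to Z^n$ be the projection and put
\[
J_n(B)=\bigcup\bigl\{\pi(I_{n+1}(B'))\bigm| B'\in\mathcal B,\ \overline{B'}\subseteq B,\ \operatorname{diam}B'<1/n\bigr\}.
\]
This open set meets every non-empty open $O\subseteq I_n(B)$. Indeed, $B\cap F_n^{-1}(O)$ is non-empty and open, so it contains the closure of some $B'\in\mathcal B$ of diameter less than $1/n$. Then $\pi(I_{n+1}(B'))$ is a non-empty open subset of $\overline{F_n(B')}\subseteq\overline O$, so it meets $O$. It follows that
\[
N_n=\bigcup_{B\in\mathcal B}\bigl(I_n(B)\setminus J_n(B)\bigr)
\]
is meagre in $Z^n$.

Call $z\in Z^n$ \emph{good} if for every $m\geq\max(n,1)$ the section of $N_m$ at $z$ is meagre in $Z^{m-n}$. For $m=n$ this means $z\notin N_n$. The empty tuple is good. By the Kuratowski--Ulam theorem, if $z$ is good then so is $(z,t)$ for comeagre many $t\in Z$.

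We choose $z_n\in S$ and $B_n\in\mathcal B$ so that $(z_1,\dots,z_n)$ is good and lies in $I_n(B_n)$. Take any $B_1$ and a good $z_1\in S\cap I_1(B_1)$. Given $z=(z_1,\dots,z_n)$ and $B_n$, we have $z\in J_n(B_n)$ because $z\notin N_n$. So there is $B_{n+1}$ of diameter less than $1/n$, with $\overline{B_{n+1}}\subseteq B_n$, such that the open set $\{t\mid(z,t)\in I_{n+1}(B_{n+1})\}$ is non-empty. As $S$ is nowhere meagre, this set contains some $z_{n+1}\in S$ with $(z,z_{n+1})$ good.

Let $y$ be the unique point of $\bigcap_nB_n$. For all $m\geq n$ we have $z_n\in\overline{f_n(B_m)}$. By continuity, $f_n(y)=z_n\in S$.
\end{proof}

For a group $G$, a tuple $g=(g_1,\dots,g_k)\in G^k$ and $x\in G$, write
\[
W_g(x)=g_k\,x\,g_{k-1}\,x\cdots x\,g_1 .
\]

\begin{prop}\label{criterion}
Let $(G,\tau_0)$ be an infinite Polish group. Suppose there is $k$ such that for all $n$ and all distinct $a_0,\dots,a_n\in G$ the map
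\[
\Phi:G^k\to G^{n+1},\qquad\Phi(g)=(W_g(a_0),\dots,W_g(a_n)),
\]
is category preserving. Then for every group topology $\tau$ on $G$, either $\tau\subseteq\tau_0$ or every countable subset of $G$ is $\tau$-closed.
\end{prop}

\begin{proof}
Suppose that some countable set is not $\tau$-closed. After translating and enlarging it, we obtain distinct elements $a_1,a_2,\ldots$ of $G\setminus\{1\}$ such that every $\tau$-neighbourhood of $1$ contains some $a_n$. Put $a_0=1$ and
\[
f_n(g)=W_g(a_n)W_g(1)^{-1}\qquad(g\in G^k,\ n\geq1).
\]
The map $(f_1,\dots,f_n)$ is $\Phi$ followed by the continuous open map $(z_0,\dots,z_n)\mapsto(z_1z_0^{-1},\dots,z_nz_0^{-1})$. So it is category preserving.

Let $U$ be a $\tau$-neighbourhood of $1$ and choose another one, $V$, with $VV^{-1}\subseteq U$. For each $g\in G^k$, the map $x\mapsto W_g(x)W_g(1)^{-1}$ is $\tau$-continuous and fixes $1$. Hence for each $g$ there is $n$ with $f_n(g)\in V$. By Lemma \ref{fusion}, $G\setminus V$ is not nowhere meagre. That is, $V$ is comeagre in some non-empty $\tau_0$-open set $O$.

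We finish with Pettis' argument. If $h\in OO^{-1}$, then both $V$ and $hV$ are comeagre in the non-empty open set $O\cap hO$, so $h\in VV^{-1}$. Thus $U\supseteq OO^{-1}$ is a $\tau_0$-neighbourhood of $1$.
\end{proof}

\section{Generic values of words}\label{sec-words}

In this section we verify the hypothesis of Proposition \ref{criterion}.

\begin{prop}\label{key}
Suppose that $\M$ is mobile and has $d$-zigzags, and let $k=d+5$. For all $n$ and all distinct $a_0,\dots,a_n\in G$, the map $\Phi(g)=(W_g(a_0),\dots,W_g(a_n))$ from $G^k$ to $G^{n+1}$ is category preserving.
\end{prop}

Fix $a_0,\dots,a_n$. The indices $i$ and $l$ range over $\{0,\dots,n\}$.

\subsection{Configurations}

A \emph{configuration} is a tuple $p=(p_1,\dots,p_k)$ of partial automorphisms. Write $D_j=\dom p_j$, $R_j=\ran p_j$ and $[p]=\prod_j[p_j]$. While $p$ is being extended, $D_j$ and $R_j$ always denote the current domain and range.

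A pair $(x,y)\in p_j$ is an \emph{edge at level $j$}, with \emph{source} $x$ and \emph{target} $y$. An \emph{$i$-link} consists of an edge $(x,y)$ at some level $j$ and an edge $(x',y')$ at level $j+1$ with $x'=a_iy$. An \emph{$i$-path} is a sequence of edges at consecutive levels in which neighbouring edges form $i$-links. It is \emph{complete} if it runs from level $1$ to level $k$. The partial automorphism
\[
w_i(p)=p_k\,a_i\,p_{k-1}\,a_i\cdots a_i\,p_1
\]
sends the first source of each complete $i$-path to its last target. For $g\in[p]$ we have $W_g(a_i)\supseteq w_i(p)$. We call $p$ \emph{tidy} if, for every $i$, each $i$-link lies on a complete $i$-path.

When we add an edge, we will usually choose one of its ends as follows.
\begin{itemize}
\item A new target $y$ at level $j<k$ is \emph{fresh} if $a_0y,\dots,a_ny$ are distinct and lie outside $D_{j+1}\cup\bigcup_la_lR_j$.
\item A new source $x$ at level $j>1$ is \emph{fresh} if $a_0^{-1}x,\dots,a_n^{-1}x$ are distinct and lie outside $R_{j-1}\cup\bigcup_la_l^{-1}D_j$.
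\end{itemize}
Every type contains fresh targets and fresh sources. This follows from mobility applied to the elements $a_i^{-1}a_l$ and $a_ia_l^{-1}$ with $i\neq l$, since the remaining conditions exclude only finitely many points. The following is immediate from the definition.

\begin{obs}\label{fresh}
Suppose that $y$ and all targets added to level $j$ after $y$ were fresh. If $y'\in R_j$ and $a_iy=a_ly'$, then $i=l$ and $y=y'$. The same holds for sources, with $a_i^{-1},a_l^{-1}$ in place of $a_i,a_l$.
\end{obs}

\begin{lem}\label{tidy}
Every configuration has a tidy extension.
\end{lem}

\begin{proof}
First, for $j=1,\dots,k-1$ in turn, extend $p_{j+1}$ so that $a_iR_j\subseteq D_{j+1}$ for all $i$. Call the edges present after this \emph{early}. For every $i$, each early edge begins an $i$-path that reaches level $k$.

Next we treat $j=k,k-1,\dots,2$ in turn. When $j$ is treated, the maps $p_j,\dots,p_k$ are already final. Let $X_j^i$ be the set of sources of those edges at level $j$ that begin an $i$-path reaching level $k$. Extend $p_{j-1}$, one edge at a time, until
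\begin{equation}\label{range}
R_{j-1}=\bigcup_i a_i^{-1}X_j^i .
\end{equation}
The early targets already belong to the right-hand side. If $j-1>1$, choose all new sources fresh.

In the resulting configuration, consider an $i$-link with target $y$ at level $j-1$ and source $x=a_iy$ at level $j$. We claim that $x\in X_j^i$. This is clear if $x$ is the source of an early edge. Otherwise $x$ was fresh. By \eqref{range} we have $a_i^{-1}x=y=a_l^{-1}x'$ for some $l$ and some $x'\in X_j^l$. Observation \ref{fresh} gives $l=i$ and $x'=x$, which proves the claim.

So the link lies on an $i$-path reaching level $k$. By \eqref{range}, every such path extends back to level $1$.
\end{proof}

\subsection{Prescribing the values}

\begin{lem}\label{prescribe}
Let $p$ be tidy and let $q_i\supseteq w_i(p)$ be partial automorphisms. Then $p$ has an extension $p'$ with $w_i(p')\supseteq q_i$ for all $i$.
\end{lem}

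\begin{proof}
A \emph{request} is a triple $r=(i,u,v)$ with $(u,v)\in q_i\setminus w_i(p)$. For such a triple, $u\notin\dom w_i(p)$ and $v\notin\ran w_i(p)$. For each request we must create a complete $i$-path from $u$ to $v$. The two outer levels on each side will separate the requests from one another, and the $d+1$ inner levels $3,\dots,k-2$ will carry a zigzag.

\smallskip
\emph{The outer levels.} Extend $p_1$, with fresh targets, to all points $u$ that occur in requests. For each request $(i,u,v)$ we have $a_ip_1u\notin D_2$. If the edge with source $u$ is new, this follows from freshness. If it is an edge of the original $p$, it follows from tidiness, because $u\notin\dom w_i(p)$.

Now extend $p_2$, with fresh targets, to all the points $a_ip_1u$, and put
\[
x(r)=a_i\,p_2\,a_i\,p_1u\qquad\text{for }r=(i,u,v).
\]
By freshness $x(r)\notin D_3$. By Observation \ref{fresh}, $x(r)$ determines $i$ and hence $u$. So distinct requests have distinct points $x(r)$.

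Symmetrically, extend $p_k$ and then $p_{k-1}$ with fresh sources, so that the points
\[
y(r)=a_i^{-1}p_{k-1}^{-1}a_i^{-1}p_k^{-1}v
\]
are defined, distinct and outside $R_{k-2}$.

\smallskip
\emph{The inner levels.} These have not been changed so far. We treat the requests one at a time. Let $\Pi_i$ consist of the complete $i$-paths of the original $p$, together with the paths already built for requests with index $i$. For every path in $\Pi_i$, the map $q_i$ sends the first source to the last target. We maintain two conditions.
\begin{enumerate}[(a)]
\item For all $i$ and all $3\leq j<k-2$, every $i$-link between levels $j$ and $j+1$ lies on a path in $\Pi_i$.
\item For every untreated request $r$, we have $x(r)\notin D_3$ and $y(r)\notin R_{k-2}$.
\end{enumerate}
At the start (a) holds by tidiness, and (b) was arranged above.

Let $r=(i,u,v)$ be the next request. Choose $g\in G^k$ extending the current configuration. Put $\eta_1=1$ and $\eta_{j+1}=a_ig_j\eta_j$, so that $W_g(a_i)=g_k\eta_k$. Let $C$ be the set of first sources of the paths in $\Pi_i$. Then $\eta_jC$ is the set of their sources at level $j$. Define
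\[
Q_m=\eta_{m+3}^{-1}D_{m+3}\quad(0\leq m\leq d),\qquad v'=W_g(a_i)^{-1}v .
\]
For $m<d$ and $j=m+3$, condition (a) gives
\[
\eta_{j+1}(Q_m\cap Q_{m+1})=a_iR_j\cap D_{j+1}=\eta_{j+1}C,
\]
so $Q_m\cap Q_{m+1}=C$. We have $\eta_3u=x(r)$ and $g_{k-2}\eta_{k-2}v'=y(r)$, so (b) gives $u\notin Q_0$ and $v'\notin Q_d$. Finally, $W_g(a_i)^{-1}q_i$ is a partial automorphism that fixes $C$ pointwise and sends $u$ to $v'$. Thus $u\equiv_Cv'$.

Take a $d$-zigzag $u=z_0,z_1,\dots,z_{d+1}=v'$. For $0\leq m\leq d$ and $j=m+3$ put
\[
x_j=\eta_jz_m,\qquad y_j=g_j\eta_jz_{m+1}.
\]
Since $z_m\equiv_{Q_m}z_{m+1}$, the map $p_j\cup\{(x_j,y_j)\}$ is a partial automorphism. Also
\[
x_3=x(r),\qquad x_{j+1}=a_iy_j\quad(3\leq j<k-2),\qquad y_{k-2}=y(r).
\]
For $m<d$, the point $z_{m+1}$ may be replaced by any other point of its type over $Q_m\cup Q_{m+1}$. We can therefore assume that $y_j$ is a fresh target for $3\leq j<k-2$.

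Add the edges $(x_j,y_j)$. Together with the edges at the outer levels they form a complete $i$-path from $u$ to $v$, which we add to $\Pi_i$. Let us check (a) between levels $j$ and $j+1$. By freshness, $a_ly_j\in D_{j+1}\cup\{x_{j+1}\}$ only for $l=i$, and $x_{j+1}=a_iy_j$ is not of the form $a_ly$ for a previous target $y$ at level $j$. So the only new link is the one on the new path. Condition (b) persists because the points $x(r)$ are distinct, as are the points $y(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{tidy}, every non-empty open subset of $G^k$ contains $[p]$ for some tidy $p$. By Lemma \ref{prescribe}, $\Phi([p])$ is dense in the non-empty open set $\prod_i[w_i(p)]$.
\end{proof}

\section{Proof of the dichotomy}\label{sec-dichotomy}

In this section $\M$ is supple and has $d$-zigzags. It remains to deal with topologies coarser than $\tau_{st}$. Here we adapt the argument of \cite{GN} to our hypotheses.

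Since there is no algebraicity, moving one point at a time shows the following: for any finite sets $A,B,E$, some $h\in G_A$ maps $B\setminus A$ outside $E$.

\begin{lem}\label{generation}
Let $N=d+4$. For all finite $A,B\subseteq M$ we have $G_{A\cap B}\subseteq(G_A\cup G_B)^N$.
\end{lem}

\begin{proof}
We first extend zigzags to tuples. Let $Q_{j-1}\cap Q_j=C$ for $1\leq j\leq d$. Let $\bar u\equiv_C\bar v$ be injective tuples, disjoint from $Q_0$ and $Q_d$ respectively. We claim that $\bar v=\gamma\bar u$ for some $\gamma\in G_{Q_d}\cdots G_{Q_0}$.

We use induction on the length, the empty tuple being trivial. Write $\bar u=(u,\bar u')$ and $\bar v=(v,\bar v')$. Take a zigzag $(z_j)$ from $u$ to $v$ and elements $\gamma_j\in G_{Q_j}$ with $\gamma_jz_j=z_{j+1}$. Put $\eta_0=1$, $\eta_{j+1}=\gamma_j\eta_j$ and
\[
Q_j'=\eta_j^{-1}Q_j\cup\{u\}=\eta_{j+1}^{-1}Q_j\cup\{u\}.
\]
Then $Q'_{j-1}\cap Q'_j=C\cup\{u\}$. The induction hypothesis applies to $\bar u'$ and $\eta_{d+1}^{-1}\bar v'$. It yields $\gamma'\in G_{Q'_d}\cdots G_{Q'_0}$ that sends the first to the second and fixes $u$. The element $\gamma=\eta_{d+1}\gamma'$ sends $\bar u$ to $\bar v$. Since $G_{Q'_j}\subseteq\eta_j^{-1}G_{Q_j}\eta_j$, it lies in $\gamma_dG_{Q_d}\cdots\gamma_0G_{Q_0}=G_{Q_d}\cdots G_{Q_0}$. This proves the claim.

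Now let $h\in G_{A\cap B}$ and let $\bar u$ enumerate $B\setminus A$. Choose $\beta\in G_B$ that moves the entries of $h\bar u$ not in $B$ outside $A\cup B$. Then no entry of $\beta h\bar u$ lies in $A$. So there is $\alpha\in G_A$ such that $\bar v=\alpha\beta h\bar u$ is disjoint from $A\cup B$. Apply the claim to the sequence $A,B,A,\ldots$ to get $\gamma\in(G_A\cup G_B)^{d+1}$ with $\gamma\bar u=\bar v$. Then $\gamma^{-1}\alpha\beta h\in G_B$, and the lemma follows.
\end{proof}

\begin{prop}\label{minimal}
Every group topology $\tau\subsetneq\tau_{st}$ on $G$ is trivial.
\end{prop}

\begin{proof}
All neighbourhoods in this proof are $\tau$-neighbourhoods of $1$. By transitivity, no point stabilizer is a neighbourhood. It follows that for every neighbourhood $V$ and every point $a$, the set $Va$ is infinite. Otherwise we could choose $h\in G_a$ with $hVa\cap Va=\{a\}$, and then $V\cap hVh^{-1}\subseteq G_a$.

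Let $U$ be a neighbourhood. Choose a neighbourhood $V$ with $V^N\subseteq U$ and a non-empty finite set $A$ with $G_A\subseteq V$. Choose a symmetric neighbourhood $V_1$ with $V_1^{3N^{|A|}}\subseteq V$ and a finite set $B$ with $G_B\subseteq V_1$. For each $a\in A$ take $g_a\in V_1$ with $g_aa\notin B$, and put $B_a=g_a^{-1}B$. Then $a\notin B_a$ and $G_{B_a}\subseteq V_1^3$.

Let $C=\bigcap_{a\in A}B_a$. Repeated use of Lemma \ref{generation} gives $G_C\subseteq V$. Since $A\cap C=\emptyset$, one more use gives $G\subseteq V^N\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose some countable set is not $\tau$-closed. Propositions \ref{key} and \ref{criterion} give $\tau\subseteq\tau_{st}$. As $\tau$ is non-trivial, Proposition \ref{minimal} gives $\tau=\tau_{st}$.
\end{proof}

\begin{rem}\label{simple}
The group $G$ is simple. Indeed, the cosets of a non-trivial normal subgroup form a base of a group topology in which points are not closed. By Theorem \ref{thmA} this topology is trivial.
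\end{rem}

\begin{proof}[Proof of Corollary \ref{corB}]
A space of countable tightness in which all countable sets are closed is discrete. This gives (1). By Remark \ref{simple}, $\varphi$ is injective, so the topology $\tau$ that it pulls back from $H$ is Hausdorff. In (2), $\tau$ is metrizable and (1) applies. In (3), the set of the $g_n$ is not $\tau$-closed, so $\tau=\tau_{st}$.
\end{proof}

\begin{rem}
Mobility cannot be omitted. A pure set has $1$-zigzags, and $\Sym(M)$ carries a third metrizable group topology. Its basic identity neighbourhoods are the groups of finitely supported permutations that fix a given finite set.
\end{rem}

\section{The Zariski and Markov topologies}\label{sec-markov}

\subsection{Markov's problem}

It is shown in \cite{GN} that non-trivial equations have meagre solution sets when all non-trivial automorphisms are strongly unbounded. The same argument can be run while leaving the image of one point undecided.

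\begin{lem}\label{equations}
Let $\M$ be mobile and let $w\in G*\langle x\rangle$ be non-trivial. Let $p$ be a partial automorphism and $o\notin\dom p$. Then $p$ has an extension $p'$ with $o\notin\dom p'$ such that $w(g)\neq1$ for all $g\in[p']$. In particular, $\{g\mid w(g)=1\}$ is nowhere dense.
\end{lem}

\begin{proof}
We may assume that $w$ is not a constant. Write $w=c_mx^{\epsilon_m}\cdots c_1x^{\epsilon_1}c_0$ with $m\geq1$ and $\epsilon_j=\pm1$, where $c_j\neq1$ whenever $1\leq j<m$ and $\epsilon_{j+1}=-\epsilon_j$. Put $p_0=p$. Choose $t_0$ such that $s_1=c_0t_0$ lies outside $\dom p\cup\ran p\cup\{o\}$.

Suppose that $p_{j-1}$ and a point $s_j\notin\dom(p_{j-1}^{\epsilon_j})\cup\{o\}$ have been defined. By mobility there is $t_j\neq o$ such that:
\begin{itemize}
\item $p_j^{\epsilon_j}:=p_{j-1}^{\epsilon_j}\cup\{(s_j,t_j)\}$ is a partial automorphism;
\item $s_{j+1}:=c_jt_j$ lies outside $\dom p_{j-1}\cup\ran p_{j-1}\cup\{o,s_j,t_0\}$;
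\item $s_{j+1}\neq t_j$ if $c_j\neq1$.
\end{itemize}
If $j<m$, then $s_{j+1}\notin\dom(p_j^{\epsilon_{j+1}})$ for either sign of $\epsilon_{j+1}$, so the construction continues. Let $p'=p_m$. Then $o\notin\dom p'$, and $w(g)t_0=s_{m+1}\neq t_0$ for all $g\in[p']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion is immediate from Theorem \ref{thmA}.

Fix $o\in M$ and enumerate as $p_0,p_1,\ldots$ all partial automorphisms that are not defined at $o$. Since types are infinite, we can choose $a_n\in[p_n]$ so that the points $a_no$ are distinct. Let $A=\{a_n\mid n\in\mathbb N\}$.

The open sets $\{g\mid go=y\}$, for $y\in M$, partition $G$, and each contains at most one element of $A$. So every subset of $A$ is $\tau_{st}$-closed, and hence unconditionally closed. Thus $A$ is closed and discrete in every Hausdorff group topology. In particular $A\neq G$, since $\tau_{st}$ is not discrete.

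Every non-empty Zariski open set contains a set $\{g\mid w_1(g)\neq1,\dots,w_r(g)\neq1\}$ with $w_1,\dots,w_r$ non-trivial. By $r$ applications of Lemma \ref{equations}, this set contains some $[p_n]$, and hence $a_n$. So $A$ is Zariski dense. Being a proper subset of $G$, it is not algebraic.
\end{proof}

\subsection{$a$-minimality}

Suppose that $\mathcal H$ is a downward directed family of subgroups of $G$ such that every conjugate of a member contains a member. Then $\mathcal H$ is a base at $1$ of a group topology, which is Hausdorff if $\bigcap\mathcal H=\{1\}$. For Theorem \ref{thmD} we need such a family consisting of dense subgroups. In the binary case we use stabilizers of points in an ultrapower.

\begin{prop}\label{binary}
Let $\M$ be ultrahomogeneous in a relational language of arity at most $2$, and assume that $G$ is simple. Suppose that $G$ has an orbit $\rho$ on pairs of distinct points such that for every finite $A$, some $c$ satisfies $(c,a)\in\rho$ for all $a\in A$. Then $G$ has a Hausdorff group topology with a base at $1$ consisting of $\tau_{st}$-dense subgroups.
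\end{prop}

\begin{proof}
Enumerate $M=\{m_0,m_1,\ldots\}$. We first construct points $c_n$, with $(c_n,m_l)\in\rho$ for $l\leq n$, and an element $f\in G$ that moves every $c_n$. At stage $n$ we have a partial automorphism $f_n$, starting with $f_0=\emptyset$. Choose distinct points $c_n,c_n'$, both $\rho$-related to every point of $\{m_0,\dots,m_n\}\cup\dom f_n\cup\ran f_n$. As the language is binary, $f_n\cup\{(c_n,c_n')\}$ is a partial automorphism. Extend it to $f_{n+1}$ with $m_n$ in its domain and range, and let $f=\bigcup_nf_n$.

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For finite $F\subseteq G$ let
\[
H_F=\bigl\{g\in G\bigm|\{n\mid ghc_n=hc_n\text{ for all }h\in F\}\in\mathcal U\bigr\}.
\]
These are subgroups, with $H_{F\cup F'}=H_F\cap H_{F'}$ and $gH_Fg^{-1}=H_{gF}$. Their intersection is a normal subgroup that omits $f$, so it is trivial. It remains to show that $H_F$ meets $[q]$ for every partial automorphism $q$.

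Call a partial automorphism $p$ \emph{ready at $N$} if $(hc_n,x)\in\rho$ for all $n\geq N$, all $h\in F$ and all $x\in\dom p\cup\ran p$. Every $p$ is ready at all sufficiently large $N$. If $p$ is ready at $N$ and $N'>N$, then the union of $p$ with the identity on
\[
T(N,N')=\{hc_n\mid h\in F,\ N\leq n<N'\}
\]
is a partial automorphism, again because the language is binary.

We build two extensions $q^0,q^1$ of $q$ and integers $N_0<N_1<\cdots$. Start with $q^0=q^1=q$ and with $N_0$ at which $q$ is ready. At step $t$ let $e\in\{0,1\}$ be the parity of $t$, and assume that $q^e$ is ready at $N_t$. Extend $q^{1-e}$ so that its domain and range contain $m_0,\dots,m_t$. Choose $N_{t+1}>N_t$ at which this extension is ready. Then extend $q^e$ by the identity on $T(N_t,N_{t+1})$.

In the limit we obtain $g^0,g^1\in[q]$. The element $g^e$ fixes $hc_n$ for all $h\in F$ and all $n$ in
\[
X_e=\bigcup_{t\equiv e\ (\mathrm{mod}\ 2)}[N_t,N_{t+1}).
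\]
As $X_0\cup X_1$ is cofinite, one of the sets $X_e$ lies in $\mathcal U$. The corresponding $g^e$ lies in $H_F$.
\end{proof}

For arbitrary arities we use a transfinite construction in the style of Markov \cite{Mar} and Podewski \cite{Pod}.

\begin{prop}\label{chain}
Let $\M$ be mobile, and assume that $\mathbb R$ is not a union of fewer than $\cc$ meagre sets. Then $G$ has a Hausdorff group topology with a base at $1$ consisting of $\tau_{st}$-dense subgroups.
\end{prop}

\begin{proof}
The space $G$ is Polish without isolated points. So the assumption implies that no non-empty open subset of $G$ is covered by fewer than $\cc$ nowhere dense sets. Enumerate $G=\{h_\alpha\mid\alpha<\cc\}$, and let $(O_\alpha)_{\alpha<\cc}$ list each set $[p]$ cofinally often.

We choose $x_\alpha\in O_\alpha$ by recursion. The group $G_\alpha=\langle h_\beta,x_\beta\mid\beta<\alpha\rangle$ has fewer than $\cc$ elements. By Lemma \ref{equations}, we can choose $x_\alpha$ with $w(x_\alpha)\neq1$ for all non-trivial $w\in G_\alpha*\langle x\rangle$. There is then a retraction $\langle G_\alpha,x_\alpha\rangle\to G_\alpha$ that sends $x_\alpha$ to $1$. Put
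\[
H_\beta=\langle hx_\alpha h^{-1}\mid\beta\leq\alpha<\cc,\ h\in G_\alpha\rangle .
\]
These subgroups are dense and decrease with $\beta$, and $G_\beta$ normalizes $H_\beta$. So they form a base at $1$ of a group topology.

Suppose that $g\in H_\beta\cap G_\beta$. Write $g$ as a product of the displayed generators and their inverses, and let $\alpha$ be the largest index that occurs. The retraction onto $G_\alpha$ fixes $g$ and the factors of smaller index, and it kills the factors of index $\alpha$. Repeating this gives $g=1$. Since $G=\bigcup_\beta G_\beta$, the topology is Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
In case (2) apply Proposition \ref{chain}. In case (1) we check the hypotheses of Proposition \ref{binary}. The group $G$ is simple by Remark \ref{simple} or, for the generic partial order, by a theorem of Glass, McCleary and Rubin \cite{GMR}. For $\rho$ take the unrelated pairs in (I), the pairs at distance $\delta$ in (III), and the incomparable pairs in the partial order. In (II) any orbit on pairs of distinct points will do, because types over disjoint sets always have a common realization.

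In both cases we obtain a Hausdorff group topology whose non-empty open sets are $\tau_{st}$-dense. Every non-empty $\tau_M$-open set is therefore open and dense in $\tau_{st}$, so any two such sets meet. Since $\tau_M$ is $T_1$ but not Hausdorff, it is not a group topology.
\end{proof}

Proposition \ref{binary} uses the arity in an essential way. The first case of Problem \ref{problem} that our results leave open is the following.

\begin{question}
Let $\M$ be the random $3$-uniform hypergraph. Is it provable in ZFC that $\Aut(\M)$ has a Hausdorff group topology other than $\tau_{st}$ and the discrete one?
\end{question}

\end{document}
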